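\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{example}[theorem]{\sc Example}
\numberwithin{equation}{section}

\newcommand{\pr}{\mathrm{Pr}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\li}{\mathrm{li}}
\newcommand{\QQ}{\mathcal{Q}}

\title[Sharp bounds and commuting probability]{Sharp bounds for finite groups with high commuting probability for Sylow subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite group and $T=\gamma_\infty(G)$. Suppose that for all primes $p\ne q$ some Sylow $p$-subgroup of $T$ and some Sylow $q$-subgroup of $G$ have commuting probability at least $1/n$. Detomi, Senise and Shumyatsky proved that $|G:F_2(G)|$ and the exponent of $G/F(G)$ are bounded in terms of $n$.

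We replace $T$ by its subgroup $F_2^*(T)$ and estimate both quantities. If $G$ has no composition factor $\PSL_2(w)$, in particular if $G$ is soluble, the index is at most $\exp(n\log\log n+cn+o(n))$, where $c=0.6118\ldots$, and the exponent is at most $\exp(n+o(n))$. Both bounds are attained, including the constant $c$. For arbitrary finite groups they hold after multiplication by the orders of the composition factors $\PSL_2(w)$, whose product is at most $\exp(O(n\sqrt{\log n}))$.
\end{abstract}

\maketitle

\section{Introduction}

The commuting probability $\Pr(X,Y)$ of two subgroups $X,Y$ of a finite group $G$ is the proportion of commuting pairs in $X\times Y$. A lower bound on it restricts the structure of $G$. For instance, if $\Pr(G,G)\ge\epsilon>0$, then $G$ is bounded-by-abelian-by-bounded (P.~M.~Neumann \cite{neumann}) and $|G:F(G)|\le\epsilon^{-2}$ (Guralnick and Robinson \cite{gr}). We write $F(G)$ and $F^*(G)$ for the Fitting and the generalized Fitting subgroup, $F_i(G)$ and $F_i^*(G)$ for the terms of the corresponding ascending series, and $\gamma_\infty(G)$ for the nilpotent residual.

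Following \cite{dss}, we write $\pr^*(X,Y)\ge\epsilon$ if for any two different primes $p,q$ one can find Sylow subgroups $P\in Syl_p(X)$ and $Q\in Syl_q(Y)$ with $\Pr(P,Q)\ge\epsilon$. Detomi, Lucchini, Morigi and Shumyatsky \cite{dlms} proved that $|G:F_2(G)|$ is bounded in terms of $\epsilon$ when $\pr^*(G,G)\ge\epsilon$. Detomi, Senise and Shumyatsky \cite[Theorem 1.1]{dss} showed that the condition $\pr^*(\gamma_\infty(G),G)\ge\epsilon$ is enough, and that it also bounds the exponent of $G/F(G)$. They reached the same conclusions from $\pr^*(F_2^*(G),G)\ge\epsilon$ \cite[Theorems 1.4 and 1.5]{dss}. Related results on coprime automorphisms and profinite groups appear in \cite{dgms1,dgms2}.

The theorems just quoted from \cite{dlms,dss} are qualitative. The purpose of this paper is to find how large the index and the exponent can be. We impose the hypothesis only on
\[
F_2^*(\gamma_\infty(G))=F_2^*(G)\cap\gamma_\infty(G),
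\]
so that each of the three conditions above is a special case.

It is convenient to put $\epsilon=1/n$, where $n\ge3$ is a real number. All constants implied by $O(\cdot)$ are absolute, and $o(\cdot)$ refers to $n\to\infty$, uniformly in $G$. Let $\gamma$ be Euler's constant and set
\[
c=2\gamma-1+\sum_{p\ \mathrm{prime}}\left(\frac1{p-1}+\log\Bigl(1-\frac1p\Bigr)\right)=0.6118\ldots
\]
Finally, let $\rho(G)$ be the product of the orders of those composition factors of $G$, counted with multiplicity, that are isomorphic to $\PSL_2(w)$ for some prime power $w\ge4$. Thus $\rho(G)=1$ for soluble groups.

\begin{theorem}\label{main}
Let $G$ be a finite group such that $\pr^*(T,G)\ge1/n$, where $T=F_2^*(\gamma_\infty(G))$. Then
\begin{enumerate}
\item $|G:F_2(G)|\le\rho(G)\exp\bigl(n\log\log n+cn+o(n)\bigr)$;
\item the exponent of $G/F(G)$ is at most $\rho(G)\exp\bigl(n+o(n)\bigr)$;
\item $|G:F_3(G)|\le\rho(G)\exp\bigl(O(\sqrt n\log^5n)\bigr)$;
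\item $\rho(G)\le\exp\bigl(O(n\sqrt{\log n})\bigr)$.
\end{enumerate}
\end{theorem}

The first two estimates are attained even under the stronger hypothesis of \cite{dlms}.

\begin{theorem}\label{sharp}
For every $n\ge3$ there is a finite soluble group $G$ with $\pr^*(G,G)\ge1/n$ such that
\[
|G:F_2(G)|=\exp\bigl(n\log\log n+cn+o(n)\bigr)
\]
and $G/F(G)$ has exponent $\exp(n+o(n))$.
\end{theorem}

So for groups with $\rho(G)=1$ the logarithms of the largest index and of the largest exponent are determined up to $o(n)$. For arbitrary finite groups both quantities are at most $\exp(O(n\sqrt{\log n}))$. We do not know whether the factor $\rho(G)$ can be deleted from (1) and (2). This depends on a question about the prime power divisors of $w^2-1$ (see Example \ref{psl}).

By \cite[Example 5.1]{dss}, the index $|G:F_2(G)|$ is no longer bounded if $F_2^*$ is replaced by $F^*$. In that situation we prove the following.

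\begin{theorem}\label{subdirect}
Let $G$ be a finite group such that $\pr^*(T,G)\ge1/n$, where $T=F^*(\gamma_\infty(G))$, and let $s=|\pi(F(T))|$. Then $G/F(G)$ is a subdirect product of one group of order at most $\exp(O(n\sqrt{\log n}))$ and $s$ groups of order at most $\exp(3n+o(n))$.
\end{theorem}

This implies both parts of \cite[Theorem 1.4]{dss}. It also places $G/F(G)$ in the variety generated by a finite group depending only on $n$. Hence not only the exponent of $G/F(G)$ is bounded, but also, for example, the nilpotency class of its Sylow subgroups.

The last result is a sharp form of \cite[Theorem 1.2]{dss}, again with a smaller subgroup $T$.

\begin{theorem}\label{hall}
Let $G$ be a finite soluble group and $T=F_2(\gamma_\infty(G))$. Assume that for each prime $p$ some Sylow $p$-subgroup $P$ of $G$ and some Hall $p'$-subgroup $H$ of $T$ satisfy $\Pr(P,H)\ge1/n$. Then $|G:F(G)|\le\exp(n+o(n))$, and this bound is attained.
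\end{theorem}

As in \cite{dss}, the starting point is the coprime action of Sylow subgroups on $O_q(G)\cap\gamma_\infty(G)$. The argument given there for soluble groups excludes a prime from $|G:F(G)|$ once it exceeds $(2n)^{6n}$. We count fixed points on irreducible modules instead, which lowers the threshold to $2n$, and to $n$ for almost all primes. The term $\log\log n$ arises as the typical number of prime divisors of $q-1$ for a prime $q\le n$, a phenomenon that goes back to Erd\H os \cite{erdos}. Our proofs use the classification of finite simple groups.

\section{Preliminaries}

From now on all groups are finite, and $p,q,r$ denote primes. The hypotheses of our theorems become weaker as $n$ grows, so we may assume that $n$ is large. We write $L(x)$ for the least common multiple of the positive integers not exceeding $x$. By the prime number theorem, $\log L(x)=x+o(x)$. If a group $P$ acts on a group $V$, then $\Pr(P,V)$ is computed in the semidirect product, that is,
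\[
\Pr(P,V)=\frac1{|P|}\sum_{x\in P}\frac1{|V:C_V(x)|}.
\]

The following elementary properties will be used without further mention.

\begin{lemma}[{\cite[Section 2]{dlms}, \cite[Lemma 2.6]{dss}}]\label{basic}
Let $X,Y$ be subgroups of a group $G$.
\begin{enumerate}
\item $\Pr(X,Y)$ does not decrease if $X$ or $Y$ is replaced by a subgroup, or if both are replaced by their images in a quotient of $G$. It is multiplicative over direct products.
\item $\Pr(X,Y)\ge1/|X|$, and $\Pr(X,Y)\le3/4$ unless $[X,Y]=1$.
\item The condition $\pr^*(X,Y)\ge\epsilon$ is inherited by normal subgroups of $X$ and $Y$, and by their images in a quotient of $G$.
\end{enumerate}
\end{lemma}

We quote two consequences of the classification.

\begin{theorem}[{\cite[Theorem 2.2]{beltran}}]\label{even}
If an odd prime $p$ divides the order of a nonabelian simple group $S$, then $S$ has a class of $p$-elements of even size. In particular, no Sylow $p$-subgroup of $S$ centralizes a Sylow $2$-subgroup.
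\end{theorem}

\begin{theorem}[Zenkov \cite{zenkov}]\label{zenkov}
If $Q$ is a Sylow $q$-subgroup of a group $G$, then $Q\cap Q^x\cap Q^y=O_q(G)$ for some $x,y\in G$. In particular, if $O_q(G)=1$, then $|Q|\le|G:Q|^2$ and so $|G|\le|G:Q|^3$.
\end{theorem}

Call a $p$-group $P$ \emph{admissible} (for the given $n$) if it acts faithfully on an abelian $p'$-group $V$ of squarefree exponent in such a way that $\Pr(P,V)\ge1/n$. Subgroups of admissible groups are admissible. Let $\QQ(n)$ be the set of primes $p$ for which there is an integer $k\ge1$ such that
\[
kp+1\ \text{is a prime power}\quad\text{and}\quad p<n(1+1/k).
\]
Every member of $\QQ(n)$ is less than $2n$.

\begin{lemma}\label{adm}
Let $P\ne1$ be an admissible $p$-group, with $V$ as above.
\begin{enumerate}
\item $\log|P|=O(\log^2n)$.
\item $p\in\QQ(n)$.
\item If $p>2\sqrt n$, then $|P|=p$.
\item If $P$ is abelian and $V$ is a $q$-group with $q>2\sqrt n$, then $|P|\le4n$.
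\end{enumerate}
\end{lemma}

\begin{proof}
Let $A\ne1$ be an abelian subgroup of $P$. By Maschke's theorem $V=W\oplus U$ as an $A$-module, with $W$ irreducible and nontrivial. Put $B=C_A(W)$, $m=|A:B|$ and $w=|W|$. If $x\in A\setminus B$, then $C_W(x)$ is a proper submodule of $W$ and so is zero. Hence $m$ divides $w-1$, and
\begin{align*}
\Pr(A,V)&=\frac1w\Pr(A,U)+\Bigl(1-\frac1w\Bigr)\frac1m\Pr(B,U)\\
&\le\frac1m\Bigl(1+\frac{m-1}w\Bigr)\Pr(B,U).
\end{align*}
(This inequality is also a case of \cite[Lemma 2.1]{dlms}.) Since $B$ acts faithfully on $U$, we can repeat the argument. We obtain $|A|=m_1\cdots m_j$ with all $m_i>1$, and prime powers $w_i>1$ dividing $|V|$, such that $w_i\equiv1\pmod{m_i}$ and
\begin{equation}\label{product}
\frac1n\le\prod_{i=1}^j\frac1{m_i}\Bigl(1+\frac{m_i-1}{w_i}\Bigr)\le\prod_{i=1}^j\frac2{m_i+1}.
\end{equation}

(1) As $2/(m+1)\le m^{-1/2}$, we have $|A|\le n^2$. Take for $A$ a maximal abelian normal subgroup of $P$. Then $P/A$ embeds in $\Aut(A)$, which has order at most $|A|^{\log_2|A|}$.

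(2) Take $|A|=p$ and write $w_1=kp+1$. The first inequality in \eqref{product} reads $1/n\le(k+1)/(kp+1)$, whence $p<n(1+1/k)$.

(3) If $|P|>p$, take $|A|=p^2$. Then \eqref{product} gives $1/n<4/p^2$.

(4) Take $A=P$ and put $\delta=\log2/\log q$. For every $m\ge1$ we have
\[
1+\frac{m-1}{\max\{q,m+1\}}\le m^\delta.
\]
Indeed, if $m\ge q$, the right side is at least $2$. If $m\le q$, concavity gives $m^\delta\ge1+(m-1)/(q-1)$. Since $w_i\ge\max\{q,m_i+1\}$, it follows from \eqref{product} that $|P|^{1-\delta}\le n$. Now
\[
\frac1{1-\delta}=1+\frac{\log2}{\log(q/2)}\le1+\frac{\log4}{\log n},
\]
and therefore $|P|\le4n$.
\end{proof}

We next describe the modules to which this lemma will be applied. Let $G$ be a group and $D=\gamma_\infty(G)$. For $q\in\pi(F(D))$, let $V_q(G)$ be the direct sum of the factors of a $G$-chief series of $O_q(D)$, and let $K_q(G)$ be the kernel of the action of $G$ on $V_q(G)$. Let $E$ be the product of the components of $G$. Then $S(G)=E/Z(E)$ is a direct product of nonabelian simple groups, possibly trivial. We denote by $K_0(G)$ the kernel of the action of $G$ on $S(G)$.

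\begin{lemma}\label{kernels}
With this notation the following hold.
\begin{enumerate}
\item $F(G)=K_0(G)\cap\bigcap_qK_q(G)$.
\item $O_q(G/K_q(G))=1$. The group $G/K_0(G)$ embeds in $\Aut(S(G))$ and has no nontrivial soluble normal subgroup.
\item Suppose that $\pr^*(F^*(D),G)\ge1/n$. Then $\pr^*(S(G),S(G))\ge1/n$. Moreover, if $p\ne q$, every $p$-subgroup $P$ of $G/K_q(G)$ satisfies $\Pr(P,V_q(G))\ge1/n$, and so is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $K$ be the intersection. It contains $F(G)$, since $F(G)$ centralizes $E$ and all chief factors. A component of $K$ would be a component of $G$ acting trivially on $S(G)$, which is impossible. Hence $F^*(K)=F(K)=F(G)$.

By definition, $K$ centralizes the chief factors of $G$ below $F(D)=F(G)\cap D$. The chief factors between $F(D)$ and $F(G)$ are central in $G$, because $G/D$ is nilpotent. Thus $F(K)$ lies in the hypercentre $Z_\infty(K)$. Since $\gamma_\infty(K)$ centralizes $Z_\infty(K)$, we get
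\[
\gamma_\infty(K)\le C_K(F^*(K))\le F(K)\le Z_\infty(K).
\]
So $K$ is nilpotent and $K=F(G)$.

(2) A normal $q$-subgroup acts trivially on a completely reducible module in characteristic $q$. The group $G/K_0(G)$ is a subgroup of $\Aut(S(G))$ containing the group of inner automorphisms. A soluble normal subgroup meets the latter trivially, hence centralizes it, and hence is trivial.

(3) The first claim holds because $E$ is normal in $G$ and contained in $F^*(D)$. The subgroup $O_q(D)$ is normal in $G$ and lies in every Sylow $q$-subgroup of $F^*(D)$. Hence $\Pr(P_0,O_q(D))\ge1/n$ for one, and so for every, Sylow $p$-subgroup $P_0$ of $G$. Under coprime action the fixed points in an invariant section are covered by fixed points in the group. Therefore
\begin{equation}\label{fixed}
|C_{O_q(D)}(x)|=|C_{V_q(G)}(x)|\quad\text{for every $q'$-element $x\in G$}.
\end{equation}
It follows that $\Pr(P_0,V_q(G))\ge1/n$, which proves the second claim.
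\end{proof}

The rest of this section is arithmetical. We write $\varphi$ for Euler's function, $\omega(m)$ for the number of prime divisors of $m$, and $\nu(m)$ for the number of primes $q\le n$ with $q\equiv1\pmod m$. Besides the prime number theorem and the estimates of Mertens, we need three standard results.
\begin{itemize}
\item[(a)] (Upper bound sieve, \cite[Chapter 2]{hr}.) For an integer $k\ge1$ and $2\le h\le x$, the number of primes $p\in(x-h,x]$ with $kp+1$ prime is $O\bigl(kh/(\varphi(k)\log^2h)\bigr)$.
\item[(b)] (Brun--Titchmarsh, \cite[Theorem 6.6]{ik}.) If $m\le2\sqrt n$, then $\nu(m)=O\bigl(n/(\varphi(m)\log n)\bigr)$.
\item[(c)] (Bombieri--Vinogradov, \cite[Theorem 17.1]{ik}.) There is a constant $b>0$ such that, with $z=\sqrt n/\log^bn$,
\[
\sum_{m\le z}\Bigl|\nu(m)-\frac{\li(n)}{\varphi(m)}\Bigr|=O\Bigl(\frac n{\log^2n}\Bigr).
\]
\end{itemize}

Let $M(n)$ be the least common multiple of the orders of all admissible groups. It is finite by Lemma \ref{adm}.

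\begin{lemma}\label{sieve}
We have
\[
\sum_{q\in\QQ(n),\ q>n}\omega(q-1)=o\Bigl(\frac n{\log n}\Bigr)\qquad\text{and}\qquad\log M(n)\le n+o(n).
\]
\end{lemma}

\begin{proof}
Let $\mathcal E=\{q\in\QQ(n)\mid q>n\}$ and $K=\log^2n$. Each $q\in\mathcal E$ lies in $(n,n+n/k]$ for some $k$ such that $kq+1$ is a prime power. At most $n/K+1$ primes arise from values $k>K$. For each $k\le K$ there are $O(\sqrt{Kn})$ primes $q<2n$ for which $kq+1$ is a proper power of a prime. By (a), the number of remaining members of $\mathcal E$ is
\[
O\Bigl(\frac n{\log^2n}\sum_{k\le K}\frac1{\varphi(k)}\Bigr)=O\Bigl(\frac{n\log K}{\log^2n}\Bigr).
\]
Thus $|\mathcal E|=O(n\log\log n/\log^2n)$.

Let $\tau(m)$ be the number of divisors of $m$, and define $J$ by $2^J=\log^3n$. We have $\omega(m)\le J+2^{\omega(m)-J}\le J+2^{-J}\tau(m)$. Since $\sum_{m\le2n}\tau(m)=O(n\log n)$, we obtain
\[
\sum_{q\in\mathcal E}\omega(q-1)\le J|\mathcal E|+O(n/\log^2n)=o(n/\log n).
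\]

There are $O(\sqrt n/\log n)$ primes up to $2\sqrt n$. So Lemma \ref{adm} gives
\[
\log M(n)\le\sum_{p\le n}\log p+|\mathcal E|\log(2n)+O(\sqrt n\log n)=n+o(n).\qedhere
\]
\end{proof}

For a prime $p$ let $h_y(p)=\lfloor\log y/\log p\rfloor\log p$. This is the logarithm of the largest power of $p$ not exceeding $y$.

\begin{lemma}\label{sum}
If $y=n$ or $y=4n$, then
\[
\sum_{q\le n}\ \sum_{p\mid q-1}h_y(p)=n\log\log n+cn+o(n).
\]
\end{lemma}

\begin{proof}
The left side equals $\Sigma=\sum_{p\le y}h_y(p)\nu(p)$. For $p\le y$ write $h_y(p)=\log p+g(p)$. Then $0\le g(p)\le\log y$, and $g(p)=0$ if $p>2\sqrt n$.

First, we have
\[
\sum_p\nu(p)\log p=\sum_{q\le n}\log(q-1)-\sum_p\sum_{j\ge2}\nu(p^j)\log p.
\]
The first sum on the right is $n+o(n)$. Each ratio $\nu(p^j)/n$ is at most $p^{-j}$ and tends to $0$, while $\sum_p\sum_{j\ge2}p^{-j}\log p$ converges. By dominated convergence the double sum is $o(n)$. In view of Mertens' estimate
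\begin{equation}\label{mertens}
\sum_{p\le x}\frac{\log p}{p-1}=\log x+O(1),
\end{equation}
we can write the result as
\[
\sum_{p\le y}\nu(p)\log p=n+o(n)=\li(n)\sum_{p\le y}\frac{\log p}{p-1}+o(n).
\]

Next we replace $\nu(p)$ by $\li(n)/(p-1)$ in $\sum g(p)\nu(p)$. By (c), the primes $p\le z$ produce an error $O(n/\log n)$. By (b), a prime $p$ with $z<p\le2\sqrt n$ produces an error $O(n/p)$, and the sum of $1/p$ over these primes is $o(1)$. Altogether,
\begin{equation}\label{sigma}
\Sigma=\li(n)\sum_{p\le y}\frac{h_y(p)}{p-1}+o(n).
\end{equation}

With braces denoting the fractional part,
\[
\frac1{\log y}\sum_{p\le y}\frac{h_y(p)}{p-1}=\sum_{p\le y}\frac1{p-1}-\sum_{p\le y}\frac{\log p}{(p-1)\log y}\Bigl\{\frac{\log y}{\log p}\Bigr\}.
\]
Mertens' product formula says that $-\sum_{p\le y}\log(1-1/p)=\log\log y+\gamma+o(1)$. So the first sum on the right is $\log\log n+c+1-\gamma+o(1)$.

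The second sum is the integral of $u\mapsto\{1/u\}$ against the measure on $[0,1]$ having mass $\log p/((p-1)\log y)$ at each point $\log p/\log y$. By \eqref{mertens} these measures converge weakly to Lebesgue measure. The integrand is bounded and continuous outside a countable set, so the sum tends to $\int_0^1\{1/u\}\,du=1-\gamma$. As $\li(n)\log y=n+O(n/\log n)$, the lemma follows from \eqref{sigma}.
\end{proof}

\section{Theorems \ref{main} and \ref{sharp}}

We begin with a quantitative version of \cite[Corollary 4.3]{dlms}, which bounds the order of a direct product of nonabelian simple groups. The first step is the case of one factor.

\begin{lemma}\label{simple}
Let $S$ be a nonabelian simple group with $\pr^*(S,S)\ge1/n$. Then either $\log|S|=O(\sqrt n\log^2n)$, or $S\cong\PSL_2(w)$ and $w^2-1$ divides $2L(2n)$.
\end{lemma}

\begin{proof}
We may ignore finitely many groups, so $S$ is alternating or of Lie type.

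\medskip
Let $S=A_m$. By hypothesis there are subgroups $A$ and $B$ with $\Pr(A,B)\ge1/n$, where $A$ is generated by $\lfloor m/3\rfloor$ disjoint $3$-cycles and $B$ by $\lfloor m/5\rfloor$ disjoint $5$-cycles. In each $B$-orbit $\beta$ of length $5$ choose points $u_\beta,v_\beta$ in different $A$-orbits, with $u_\beta$ moved by $A$. The $A$-orbits of these two points contain at most four other points. We can therefore select $k\ge\lfloor m/5\rfloor/5$ orbits $\beta$ whose $2k$ chosen points lie in pairwise different $A$-orbits.

For a selected $\beta$ and a random pair $(x,y)\in A\times B$, consider the event that $x$ moves $u_\beta$ and fixes $v_\beta$, while $y$ acts nontrivially on $\beta$. These $k$ events are independent, and each has probability at least $\frac23\cdot\frac13\cdot\frac45=\frac8{45}$. If one of them occurs, then $y$ does not preserve the set of fixed points of $x$, and so $xy\ne yx$. Hence $1/n\le(37/45)^k$. Thus $m=O(\log n)$ and $\log|S|=O(\log^2n)$.

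\medskip
Now let $S$ be of Lie type in characteristic $r$. Write $S=X/Z$, where $X=\mathbf X^\sigma$ is the group of fixed points of a Steinberg endomorphism of a simply connected simple algebraic group $\mathbf X$ of rank $\ell$, and $Z=Z(X)$. Here $|Z|$ is prime to $r$ and at most $\ell+1$. Let $w$ be the usual field parameter of $S$. Put $u=\sqrt w$ for the Suzuki and Ree groups and $u=w$ otherwise. The order formulae show that $\log|S|=O(\ell^2\log u)$.

We use two standard facts \cite[Chapters 14 and 24]{mt}. First, the centralizer in $\mathbf X$ of a semisimple element $y$ is connected and reductive, with root system $\Psi=\{\alpha\in\Delta\mid\alpha(y)=1\}$. Here $\Delta$ is the root system of $\mathbf X$ relative to a maximal torus containing $y$. Secondly, if $\mathbf C$ is a $\sigma$-stable connected reductive subgroup with $N$ positive roots, then the $r$-part of $|\mathbf C^\sigma|$ is $u^N$.

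Let $y\in X\setminus Z$ be semisimple, so that $\Psi\ne\Delta$, and let $U$ be the span of $\Delta\setminus\Psi$. Suppose that $\alpha\in\Psi$ is not orthogonal to some $\beta\in\Delta\setminus\Psi$. The reflection in $\alpha$ maps $\beta$ to a root $\beta-j\alpha\notin\Psi$ with $j\ne0$, so $\alpha\in U$. Thus every root lies in $U$ or in $U^\perp$. As $\Delta$ is irreducible, $\dim U=\ell$. Hence at least $\ell$ positive roots lie outside $\Psi$, and $|X:C_X(y)|_r\ge u^\ell$.

The map $x\mapsto[x,y]$ is a homomorphism from the preimage of $C_S(yZ)$ to the $r'$-group $Z$, with kernel $C_X(y)$. So $|S:C_S(yZ)|_r\ge u^\ell$ as well. Consequently, for $q\ne r$ and all $R\in Syl_r(S)$, $Q\in Syl_q(S)$,
\[
\Pr(R,Q)\le\frac1{|Q|}+\frac1{u^\ell}.
\]

If $u^\ell\le2n$, then $\ell=O(\log n)$ and $\log|S|=O(\log^2n)$. So assume that $u^\ell>2n$. Then $|Q|<2n$ for every $q\ne r$, and therefore
\begin{equation}\label{divides}
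|X|_{r'}\ \text{ divides }\ |Z|\,L(2n).
\end{equation}
If $\ell=1$, this is the second alternative of the lemma. Let $\ell\ge2$. If $\ell>8$, then $X$ is classical and $(w^2-1)^{\lfloor\ell/2\rfloor}$ divides $|X|$. Looking at a prime divisor of $w^2-1$ in \eqref{divides}, we get $2^{\lfloor\ell/2\rfloor}\le2n(\ell+1)$. So $\ell=O(\log n)$ in all cases.

Suppose that $S$ is not of type ${}^2B_2$ or ${}^2G_2$. By the order formulae, $a^2$ divides $|X|$ for some $a\in\{w-1,w+1\}$. By \eqref{divides}, the square of $a/\gcd(a,|Z|)$ divides $L(2n)$, so $a/\gcd(a,|Z|)$ divides $L(\sqrt{2n})$. Hence $\log w=O(\sqrt n)$ and $\log|S|=O(\sqrt n\log^2n)$.

In the two remaining types $Z=1$, $w=r^f$ with $r\le3$, and $w-1$ divides $L(2n)$. In particular $f=O(n)$. Let $\Phi_f$ be the $f$th cyclotomic polynomial. The number $\Phi_f(r)$ divides $L(2n)$, and each of its prime divisors divides $f$ or is congruent to $1$ modulo $f$. Therefore
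\[
\tfrac14\,2^{\varphi(f)}\le r^{\varphi(f)}\prod_{d\ge1}(1-r^{-d})\le\Phi_f(r)\le(2n)^{\log_2f+2n/f}.
\]
Since $\varphi(f)\ge f/(1+\log_2f)$, we get $f=O\bigl((\log n+n/f)\log^2n\bigr)$. Thus $f=O(\sqrt n\log n)$, and the result follows because $\log|S|=O(f)$.
\end{proof}

\begin{proposition}\label{semisimple}
Let $S=S_1\times\dots\times S_t$ be a direct product of nonabelian simple groups with $\pr^*(S,S)\ge1/n$. Then
\begin{enumerate}
\item $t=O(\log n)$;
\item $|\Aut(S)|\le\rho(S)\exp\bigl(O(\sqrt n\log^3n)\bigr)$;
\item $\log\rho(S)=O(n\sqrt{\log n})$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We argue as in \cite[Lemma 4.1]{dgms2}. Each $|S_i|$ is divisible by $3$ or $5$, so some $p\in\{3,5\}$ divides at least $t/2$ of these orders. Theorem \ref{even} and the hypothesis for the primes $2$ and $p$ give $1/n\le(3/4)^{t/2}$.

(2) Let $I$ be the set of indices $i$ such that $S_i\cong\PSL_2(w_i)$ with $w_i^2-1$ dividing $2L(2n)$. If $i\in I$, then $|\mathrm{Out}(S_i)|\le2\log_2w_i=O(n)$. If $i\notin I$, then $\log|S_i|=O(\sqrt n\log^2n)$ by Lemma \ref{simple}, and $|\Aut(S_i)|\le|S_i|^2$ because simple groups are $2$-generated. Now use $|\Aut(S)|\le t!\prod_i|\Aut(S_i)|$.

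(3) The indices outside $I$ contribute $O(\sqrt n\log^3n)$ to $\log\rho(S)$. For $i\in I$, let $A_i$ and $B_i$ be the sets of primes greater than $2\sqrt n$ dividing $w_i-1$ and $w_i+1$, respectively. Put $a_i=\sum_{p\in A_i}\log p$ and $b_i=\sum_{q\in B_i}\log q$. A prime greater than $2\sqrt n$ divides $2L(2n)$ at most once, and the other primes contribute $O(\sqrt n)$ to $\log(2L(2n))$. Hence
\[
\log w_i\le\min\{a_i,b_i\}+O(\sqrt n).
\]

Let $(p,q)\in A_i\times B_i$. The group $\PSL_2(w_i)$ has no element of order $pq$. So any Sylow $p$-subgroup and any Sylow $q$-subgroup of $S_i$ have commuting probability $(p+q-1)/(pq)<1/\sqrt n$. Since $\pr^*(S,S)\ge1/n$, this cannot happen in two different factors. In other words, the sets $A_i\times B_i$ are pairwise disjoint. It follows that
\[
\sum_{i\in I}a_ib_i\le\Bigl(\sum_{p\le2n}\log p\Bigr)^2=O(n^2).
\]
By the Cauchy--Schwarz inequality, $\sum_{i\in I}\min\{a_i,b_i\}=O(n\sqrt t)$. As $|S_i|<w_i^3$, the claim follows from (1).
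\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem \ref{main}]
Put $D=\gamma_\infty(G)$ and $H=G/F(G)$. Since $F^*(D)$ is normal in $T=F_2^*(D)$, Lemma \ref{kernels} (3) applies to $G$. It also applies to $H$. Indeed, $\gamma_\infty(H)$ is naturally isomorphic to $D/F(D)$. If $Y/F(D)=F^*(D/F(D))$, then the image of $Y$ in $D/F^*(D)$ is normal and quasinilpotent, so $Y\le T$. Thus $F^*(\gamma_\infty(H))$ is a normal subgroup of the image of $T$ in $H$.

Let $\pi=\pi(F(\gamma_\infty(H)))$, and for $q\in\pi$ put $H_q=H/K_q(H)$.

\medskip
\emph{Step 1: the chief factors of $H$ in $O_q(H)$.} By Lemma \ref{kernels} (1), $H$ is a subdirect product of $G/K_0(G)$ and the groups $G/K_r(G)$. By Lemma \ref{kernels} (2), $O_q(H)$ can project nontrivially only to the groups $G/K_r(G)$ with $r$ a prime different from $q$. Intersect $O_q(H)$ successively with the kernels of these projections. This gives an $H$-invariant series of $O_q(H)$, whose factors are admissible by Lemma \ref{kernels} (3).

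Let $q\in\pi$ and let $W$ be an irreducible summand of $V_q(H)$. By the Jordan--H\"older theorem, $|W|$ is at most the order of one of these factors. Hence Lemma \ref{adm} yields
\begin{equation}\label{chief}
q\in\QQ(n),\qquad\log|W|=O(\log^2n),\qquad|W|=q\ \text{ if }q>2\sqrt n.
\end{equation}
Note that $H_q$ embeds in a direct product of groups $\mathrm{GL}(W)$ with $W$ as above.

\medskip
\emph{Step 2: small primes.} Let $q\in\pi$ with $q\le2\sqrt n$. By \eqref{chief}, every prime $p\ne q$ dividing $|H_q|$ divides $q^d-1$ for some $d$ with $d\log q=O(\log^2n)$. There are $O(\log^2n)$ such numbers $q^d-1$, and each has $O(\log^2n)$ prime divisors. The Sylow $p$-subgroups of $H_q$ are admissible, so $\log|H_q|_{q'}=O(\log^6n)$ by Lemma \ref{adm} (1). Since $O_q(H_q)=1$, Theorem \ref{zenkov} gives $\log|H_q|=O(\log^6n)$.

Let $N$ be the intersection of $K_0(H)$ and all $K_q(H)$ with $q\in\pi$ and $q\le2\sqrt n$. There are $O(\sqrt n/\log n)$ such primes. Applying Proposition \ref{semisimple} (2) to $S(H)$, we obtain
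\begin{equation}\label{top}
|H:N|\le\rho(S(H))\exp\bigl(O(\sqrt n\log^5n)\bigr).
\end{equation}
Clearly $\rho(S(H))\le\rho(G)$.

\medskip
\emph{Step 3: large primes.} Let $q\in\pi$ with $q>2\sqrt n$. By \eqref{chief}, $H_q$ is abelian of exponent dividing $q-1$. By Lemmas \ref{kernels} (3) and \ref{adm} (4), each of its Sylow subgroups has order at most $4n$. Hence
\[
\log|H_q|\le\sum_{p\mid q-1}h_{4n}(p)\le\omega(q-1)\log(4n).
\]
By Lemma \ref{kernels} (1), $N/F(H)$ embeds in the direct product of these groups $H_q$. We sum over $q\le n$ by Lemma \ref{sum}. The remaining primes lie in $\QQ(n)$ and contribute $o(n)$ by Lemma \ref{sieve}. So
\[
\log|N:F(H)|\le n\log\log n+cn+o(n).
\]
Since $|G:F_2(G)|=|H:F(H)|$, this and \eqref{top} prove part (1).

Moreover, $N/F(H)$ is abelian, so $N\le F_2(H)$ and part (3) follows from \eqref{top}. As $N$ is soluble, we have $\rho(G)\le|H:N|$. Thus part (4) follows from \eqref{top} and Proposition \ref{semisimple} (3).

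\medskip
\emph{Step 4: the exponent.} Let $x$ be a $p$-element of $N$. We claim that $x^{M(n)}=1$. For $q\in\pi$ with $q>2\sqrt n$ the group $H_q$ has order prime to $q$, so the image of $\langle x\rangle$ in it is trivial or admissible. Hence $x^{M(n)}\in F(H)$, that is, $x^{M(n)}\in O_p(H)$.

Now consider again the projections from Step 1. Since $x^{M(n)}\in O_p(H)$, this element can project nontrivially only to the groups $G/K_r(G)$ with $r$ a prime different from $p$. But the image of $\langle x\rangle$ in such a group is admissible, so its order divides $M(n)$. This proves the claim.

It follows that the exponent of $H$ divides $|H:N|\,M(n)$. Part (2) is now a consequence of \eqref{top} and Lemma \ref{sieve}.
\end{proof}

For the lower bound we use direct products of wreath products whose base groups involve different primes, a device taken from \cite[Example 5.1]{dss}.

\begin{proof}[Proof of Theorem \ref{sharp}]
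By Dirichlet's theorem there is a prime $r_0>n$ with $r_0\equiv1\pmod{L(n)}$. Let
\[
G_0=C_{r_0}\rtimes C_{L(n)},
\]
with faithful action. Put $k_p=\lfloor\log n/\log p\rfloor$, and consider all triples $(p,q,i)$ with $q\le n$, $p\mid q-1$ and $1\le i\le k_p$. Assign to each triple a prime $r>n$, in such a way that these primes and $r_0$ are pairwise different. Set
\[
G_{p,q,i}=C_r\wr(C_q\rtimes C_p),
\]
where $C_q\rtimes C_p$ is the Frobenius group of order $pq$ acting on $q$ points. The Fitting subgroup of $G_{p,q,i}$ is the base group, and $F_2(G_{p,q,i})$ has index $p$. Let $G$ be the direct product of $G_0$ and all the groups $G_{p,q,i}$.

We check that $\pr^*(G,G)\ge1/n$. A prime $r>n$ divides the order of at most one direct factor, and the Sylow subgroups of that factor for the other primes have order at most $n$. This settles all pairs of primes involving $r$. Now let $p<q\le n$. In $G_0$ we choose the Sylow subgroups inside $C_{L(n)}$, so that they commute. The only other factors of order divisible by $pq$ are the groups $G_{p,q,i}$, and each of them contributes at least $1/p$ to the probability. The product is at least $p^{-k_p}\ge1/n$, as required.

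The exponent of $G/F(G)$ is $L(n)=\exp(n+o(n))$. Finally, by Lemma \ref{sum},
\[
\log|G:F_2(G)|=\sum_{q\le n}\ \sum_{p\mid q-1}k_p\log p=n\log\log n+cn+o(n).\qedhere
\]
\end{proof}

The next example explains why the groups $\PSL_2(w)$ are treated separately.

\begin{example}\label{psl}{\rm
Suppose that $r>n$ is a prime such that $r^2-1$ divides $2L(n)$. Let $G=\PSL_2(r)\times G_0$, with $G_0$ as above and $r_0\ne r$. Every Sylow subgroup of $\PSL_2(r)$ for a prime other than $r$ has order at most $n$. As in the previous proof, it follows that $\pr^*(G,G)\ge1/n$. The exponent of $G/F(G)$ is $rL(n)$.

Thus deleting $\rho(G)$ from Theorem \ref{main} (2) would imply that $\log r=o(n)$ for all such primes. We are not aware of a proof of this; the divisibility itself gives only $\log r\le n/2+o(n)$.

In the other direction, suppose it were known that $\log w=o(x/\log x)$ for all prime powers $w$ with $w^2-1$ dividing $2L(x)$. Then Lemma \ref{simple} and Proposition \ref{semisimple} (1) would give $\log\rho(S(H))=o(n)$ in \eqref{top}. Parts (1) and (2) of Theorem \ref{main} would then hold for all finite groups without the factor $\rho(G)$.} $\qed$
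\end{example}

\section{Theorems \ref{subdirect} and \ref{hall}}

Both theorems follow quickly from the results already obtained.

\begin{proof}[Proof of Theorem \ref{subdirect}]
By Lemma \ref{kernels} (1), $G/F(G)$ is a subdirect product of $G/K_0(G)$ and the $s$ groups $G/K_q(G)$ with $q\in\pi(F(T))$. By Lemma \ref{kernels} and Proposition \ref{semisimple},
\[
|G:K_0(G)|\le|\Aut(S(G))|\le\exp\bigl(O(n\sqrt{\log n})\bigr).
\]
For $p\ne q$ the Sylow $p$-subgroups of $G/K_q(G)$ are admissible, so the $q'$-part of its order divides $M(n)$. Since $O_q(G/K_q(G))=1$, Theorem \ref{zenkov} and Lemma \ref{sieve} give
\[
|G:K_q(G)|\le M(n)^3\le\exp(3n+o(n)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{hall}]
Put $D=\gamma_\infty(G)$. Fix a prime $p$, take $P$ and $H$ as in the statement, and use bars for images in $\bar G=G/O_p(G)$. Then $F(\bar G)$ is a $p'$-group. The preimage of $F(\bar D)$ in $D$ is normal and metanilpotent, so it lies in $T$. Thus $F(\bar D)$ is a normal $p'$-subgroup of $\bar T$, and it is contained in $\bar H$. Hence $\Pr(\bar P,F(\bar D))\ge1/n$.

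Let $V$ be the direct sum of all the modules $V_q(\bar G)$. By \eqref{fixed}, we have $\Pr(\bar P,V)=\Pr(\bar P,F(\bar D))\ge1/n$. As $\bar G$ is soluble, Lemma \ref{kernels} (1) shows that the kernel of its action on $V$ is $F(\bar G)$. So $\bar P$ acts faithfully on $V$ and is admissible.

Now $|\bar P|$ is the $p$-part of $|G:F(G)|$. Since $p$ was arbitrary, $|G:F(G)|$ divides $M(n)$, and the bound follows from Lemma \ref{sieve}.

The group $G_0=C_{r_0}\rtimes C_{L(n)}$ satisfies the hypothesis, because here $T=C_{r_0}$ and all other Sylow subgroups have order at most $n$. Its Fitting subgroup has index $L(n)=\exp(n+o(n))$, so the bound is attained.
\end{proof}

\end{document}
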